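# Sutured limit homology of links and tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etnyre, Vela-Vick and Zarev identified the minus knot Floer homology of a null-homologous knot with a direct limit of sutured Floer homology groups. We extend this to every link in every closed 3-manifold, and to every vertical tangle in a balanced sutured manifold. The isomorphism respects all the $U$-actions and the relative Maslov grading, and it identifies the limit and open book invariants of Legendrian links. We also recover the chain homotopy type of the minus complex from a finite cube of sutured complexes. As an application, we give an exact triangle that measures how much the LOSS invariants forget about the sutured Legendrian invariant. Finally, we show that no limit of this kind recovers the full two-variable theory.

## 1. Introduction

Sutured Floer homology [Ju] is a theory of "hat" type: its holomorphic curves never cross a basepoint. Etnyre, Vela-Vick and Zarev [EVZ], and independently Golla [Go] for knots in $S^3$, discovered that it nevertheless determines the minus version of knot Floer homology. One puts longitudinal sutures on the knot exterior, lets their slope tend to the meridian, and takes a direct limit along the contact gluing maps of Honda, Kazez and Matić [HKM2]. The purpose of this paper is to find how far this description extends.

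Throughout, $\mathbb F=\mathbb Z/2$ and $\mathcal R=\mathbb F[U_1,\dots,U_l]$.

### 1.1. Limit invariants

Let $L$ be an oriented $l$-component link in a closed, connected, oriented 3-manifold $Y$, with exterior $Y(L)$, meridians $\mu_i$ and arbitrary longitudes $\lambda_i$. For $n\in\mathbb N^l$, let $\Gamma_n$ consist of two sutures parallel to $\lambda_i-n_i\mu_i$ on the $i$th boundary torus. The two basic slices on that torus give commuting maps
$$\phi_{\pm,i}:\mathrm{SFH}(-Y(L),-\Gamma_n)\to \mathrm{SFH}(-Y(L),-\Gamma_{n+e_i}).$$
Let $\underrightarrow{\mathrm{SFH}}(-Y,L)$ be the direct limit along the maps $\phi_{-,i}$, with $U_i$ acting by $\phi_{+,i}$. Let $\mathrm{CFL}^-$ be the link Floer complex over $\mathcal R$ in which curves may cross the basepoints $w_i$ but not the $z_i$.

**Theorem 1.1.** *For every $Y$ and $L$ there is an isomorphism of $\mathcal R$-modules*
$$I_-:\underrightarrow{\mathrm{SFH}}(-Y,L)\to \mathrm{HFL}^-(-Y,L).$$
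*It respects the splittings by relative $\mathrm{Spin}^c$ structures and the relative Maslov gradings.*

For a null-homologous knot this is [EVZ, Theorem 1.1], where the Alexander grading and a $\mathbb Z/2$ Maslov grading are identified. Ghosh and Li [GL] constructed analogous limits for links in monopole and instanton theory. We know of no earlier identification of the limit with $\mathrm{HFL}^-$ for $l>1$.

When $l>1$, a complex over $\mathcal R$ need not be determined by its homology. The next result recovers the complex.

**Theorem 1.2.** *For $\epsilon\in\{0,1\}^l$ there are sutured Floer complexes $C_\epsilon$ for $(-Y(L),-\Gamma_\epsilon)$, and strictly commuting chain maps $s_i^\pm:C_\epsilon\to C_{\epsilon+e_i}$ inducing $\phi_{\pm,i}$, such that*
$$\Big(\bigoplus_\epsilon C_\epsilon\otimes\mathcal R,\ \ \partial+\sum_i\,(s_i^++U_is_i^-)\Big)$$
*is chain homotopy equivalent over $\mathcal R$ to $\mathrm{CFL}^-(-Y,L)$.*

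Ghosh and Zemke [GZ, Theorem 1.4] found this mapping cone for knots, and they sketch an extension of their model to links. Theorem 1.2 identifies a cube of this shape with the link Floer complex, and shows that no higher homotopies are needed.

Both theorems are special cases of one about tangles. A tangle in a sutured manifold is *vertical* if each component is an arc from $R_-$ to $R_+$. Such a tangle $T\subset(M,\gamma)$ has a minus complex $\mathrm{CF}^-(-M,T)$, and its exterior carries a directed system of bypass maps (Sections 2 and 3). Li and Ye [LY] used sutures twisted along such tangles in instanton theory.

**Theorem 1.3.** *Theorems 1.1 and 1.2 hold for every vertical tangle $T$ in every balanced sutured manifold $(M,\gamma)$, with $\mathrm{CF}^-(-M,T)$ in place of $\mathrm{CFL}^-(-Y,L)$.*

One can also stack basic slices of varying signs. This gives open contact manifolds with rational slopes at infinity, as studied by Tripp [Tr] and discussed in [EVZ, §1.5].

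**Corollary 1.4.** *Choose an infinite sequence of signs for each component of $L$, and orient $L$ so that each sequence contains infinitely many minus signs. Let $J$ index the sequences that also contain infinitely many plus signs. The direct limit along the corresponding gluing maps is $\mathrm{HFL}^-(-Y,L)[U_j^{-1}:j\in J]$.*

### 1.2. Legendrian and transverse invariants

Suppose $L\subset(Y,\xi)$ is Legendrian and the $\lambda_i$ are the contact longitudes. The contact class $\mathrm{EH}(L)\in\mathrm{SFH}(-Y(L),-\Gamma_0)$ of [HKM1] has an image $\underrightarrow{\mathrm{EH}}(L)$ in the limit. This image is unchanged by negative stabilization, so it is also a transverse invariant.

An open book containing $L$ on a page gives a second class, $\mathscr L(L)\in\mathrm{HFL}^-(-Y,L)$. For knots it is the LOSS invariant [LOSS]. Cavallo [Ca] extended that construction to links in rational homology spheres, with all the $U_i$ identified.

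**Theorem 1.5.** *For every Legendrian link, the isomorphism $I_-$ built from an adapted open book sends $\underrightarrow{\mathrm{EH}}(L)$ to $\mathscr L(L)$.*

For null-homologous knots this is [EVZ, Theorem 1.5].

Question 1 of [EVZ] asks how the information in these invariants differs. Golla [Go] proved that $\mathrm{EH}(L)$ is equivalent to the pair $\mathscr L(\pm L)$ for knots in the standard $S^3$, and indicated an extension to the case $c(\xi)\neq0$. The equivalence fails for a non-loose unknot [EVZ, §13.1]. The following triangle describes the discrepancy in general.

**Theorem 1.6.** *For every knot $K\subset Y$ and every framing there is an exact triangle*
$$\cdots\to\mathrm{SFH}(-Y(K),-\Gamma_0)\xrightarrow{\ \kappa\ }\mathrm{HFK}^-(-Y,K)\oplus\mathrm{HFK}^-(-Y,-K)\to U^{-1}\mathrm{HFK}^-(-Y,K)\to\cdots .$$
*The components of $\kappa$ are the maps to the two direct limits, followed by $I_-$. If $K$ is Legendrian with the contact framing, and the triangle is built from an adapted open book, then $\kappa(\mathrm{EH}(K))=(\mathscr L(K),\mathscr L(-K))$.*

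The shape of this triangle may be compared with the dual knot formula of Hedden and Levine [HL].

**Corollary 1.7.** *Let $K$ be a Legendrian knot in a contact rational homology sphere $(Y,\xi)$. Let $d$ be the Maslov grading of the generator representing $c(\xi)$, and suppose $\widehat{\mathrm{HF}}_{d+1}(-Y,\mathfrak s_\xi)=0$. Then $\kappa$ is injective on the homogeneous summand containing $\mathrm{EH}(K)$. In particular, $\mathrm{EH}(K)=0$ if and only if $\mathscr L(K)=\mathscr L(-K)=0$.*

*On $S^3$ the hypothesis holds for every contact structure but one, and in that one the conclusion fails.*

### 1.3. The full complex and questions

One would most like to obtain, in the same way, the knot Floer homology over $\mathbb F[U,V]$, in which both basepoints are crossed. For an unknot in $Y$, each Alexander summand of that theory is a copy of $\mathrm{HF}^-(-Y)$. Any sutured manifold obtained by altering $Y$ near the unknot has $Y$ as a connected summand. The next result therefore rules out such a description.

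**Proposition 1.8.** *Let $Y$ be an integer homology sphere that is not an L-space. Let $M_0=Y\#Q_0$, with $Q_0$ a balanced sutured manifold, and let $M_{k+1}$ be obtained from $M_k$ by attaching contact handles of index at most two. Then no sum of $\mathrm{Spin}^c$ summands of $\varinjlim\mathrm{SFH}(-M_k)$ is isomorphic to $\mathrm{HF}^-(-Y)$ as a relatively $\mathbb Z/2$-graded vector space.*

Two matters remain open here. We do not compute limits for irrational slopes at infinity. Also, $I_-$ is built from a Heegaard diagram, and we do not prove that it commutes with the maps for changing the diagram.

### Organization

Section 2 gives background and Section 3 defines the limit. Section 4 describes one diagram in which both bypass maps are inclusions of subcomplexes. Section 5 proves the results of Section 1.1, and Sections 6 and 7 prove those of Section 1.2. Section 8 proves Proposition 1.8. In contrast to [EVZ], no bordered Floer theory is used. The main external input is the formula of Juhász and Zemke [JZ] for contact handle maps.

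## 2. Background

### 2.1. Sutured complexes with basepoints

Let $H=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ be a diagram for a balanced sutured manifold $(N,\Gamma)$. Domains always have multiplicity zero along $\partial\Sigma$. The diagram is *admissible* if it has no nonzero nonnegative periodic domain. We write $C(H)$ for the complex of $(\overline\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$, whose homology is $\mathrm{SFH}(-N,-\Gamma)$.

Suppose an admissible diagram $G$ for $(M,\gamma)$ has basepoints $w_1,\dots,w_l$. The gradient trajectories through them form a vertical tangle $T$. Let $C^-(G)$ be the free $\mathcal R$-module on the generators, with
$$\partial\mathbf x=\sum_{\mathbf y}\ \sum_{D\in\pi_2(\mathbf x,\mathbf y),\ \mu(D)=1}\#\widehat{\mathcal M}(D)\,U_1^{n_{w_1}(D)}\cdots U_l^{n_{w_l}(D)}\,\mathbf y .$$
This is $\mathrm{CF}^-(-M,T)$. Heegaard moves between admissible diagrams that avoid the basepoints induce homotopy equivalences over $\mathcal R$, by the usual proof [Ju, OS]; see also [AE]. If $M$ is $Y$ with $l$ balls removed, one around each $z_i$, this complex is $\mathrm{CFL}^-(-Y,L)$.

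Monomials $U^a\mathbf x$ and $U^b\mathbf y$ lie in the same relative $\mathrm{Spin}^c$ summand exactly when some domain $D$ from $\mathbf x$ to $\mathbf y$ has $n_{\mathbf w}(D)=b-a$. Their relative Maslov grading is then $\mu(D)$, modulo the indices of periodic domains with $n_{\mathbf w}=0$.

At an intersection point $p$, call a quadrant *outgoing* if a bigon starting at $p$ could occupy it, and *incoming* otherwise. Write $[p\in\mathbf x]$ for $1$ if $p\in\mathbf x$ and $0$ if not. A domain from $\mathbf x$ to $\mathbf y$ satisfies
$$\text{(sum of outgoing multiplicities)}-\text{(sum of incoming multiplicities)}=[p\in\mathbf x]-[p\in\mathbf y].\tag{1}$$

We count curves in the cylindrical formulation [Li], using a path of complex structures on the surface. By positivity of intersections, every nonconstant component of a curve then projects into the support of its domain. Hence two diagrams that agree near the support of a nonnegative domain have the same moduli space for that domain.

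All diagrams in Sections 4 and 5 are obtained from one surface $\Sigma$ by attaching standard pieces along $\partial\Sigma$. We fix the complex structure on these pieces and on a thin collar of $\partial\Sigma$. No domain is supported there, so one path on the rest of $\Sigma$ is generic for all of the countably many diagrams used.

### 2.2. Contact handles

The gluing maps of [HKM2] depend only on the isotopy class of the contact structure, respect composition, and preserve $\mathrm{EH}$. They are maps between the natural groups of [JTZ]. For contact handles they have the following description.

**Theorem 2.1** (Juhász–Zemke [JZ, §§1.1, 3.3]).

1. *A contact $0$-handle adds a disk to $\Sigma$, and a contact $1$-handle attaches a band. The gluing map is the identity on generators.*
2. *Suppose a contact $2$-handle is attached along a curve meeting $\Gamma$ in two points. Represent the parts of the curve in $R_-$ and $R_+$ by arcs in $\Sigma\setminus\boldsymbol\alpha$ and $\Sigma\setminus\boldsymbol\beta$. Attach a band at the two points, and close up the arcs to a new $\alpha$-curve and a new $\beta$-curve that cross once in the band, at $c$. The outgoing quadrants at $c$ are those touching the sides of the band. The gluing map is induced by $\mathbf x\mapsto\mathbf x\times c$.*

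A bypass along an arc $\delta$ is a contact $1$-handle at the ends of $\delta$, followed by a contact $2$-handle. The $2$-handle is attached along the union of $\delta$ with an arc over the $1$-handle that crosses the dividing set once. See [HKM1, Example 5] and [SV, §2.4].

## 3. Limits and invariants of tangles

Let $(N,\Gamma)$ be balanced. Let $A_1,\dots,A_l\subset\partial N$ be disjoint annuli, each meeting $\Gamma$ in two spanning arcs $\ell_i^+$ and $\ell_i^-$. Attaching contact $2$-handles along their cores gives a balanced sutured manifold $(M,\gamma)$. The cocores become a vertical tangle $T$ once we push one end of each into $R_+$ and the other into $R_-$. Section 4.1 matches this choice with the labeling of the arcs $\ell_i^\pm$.

Every vertical tangle arises in this way: slide its ends to $\gamma$, remove a neighborhood, and run two arcs of suture along each resulting tube. For a link, take $N=Y(L)$, $\Gamma=\Gamma_0$, and meridional annuli $A_i$.

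There are four isotopy classes of bypass arcs that run once around $A_i$. Two of them create a closed suture parallel to the core. The other two change $\Gamma$ by the same Dehn twist along the core. We call these $\delta_i^\pm$, where $\delta_i^\pm$ has its middle point on $\ell_i^\pm$. On a link exterior they give the two basic slices that realize Legendrian stabilization [Ho; EVZ, §§2.1, 7.1]. Remark 6.1 confirms that our signs are the usual ones.

Let $\Gamma_n$ be the result of twisting $n_i$ times in each $A_i$. We keep the sutures transverse to the circles $S^1\times\{u\}$ of the annuli, so $\Gamma_n$ is determined up to a canonical isotopy. The bypass along $\delta_i^\pm$ induces
$$\phi_{\pm,i}:\mathrm{SFH}(-N,-\Gamma_n)\to\mathrm{SFH}(-N,-\Gamma_{n+e_i}).$$
Sliding $\delta_i^\pm$ along $A_i$ is an isotopy of attaching arcs, so this map does not depend on where in $A_i$ the bypass is attached. Any two of these bypasses can be made disjoint, so all the maps commute.

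**Definition 3.1.** The *sutured limit homology* is $\Lambda=\varinjlim_n\mathrm{SFH}(-N,-\Gamma_n)$, taken along the $\phi_{-,i}$. We write $\Psi_i$ for the endomorphism induced by $\phi_{+,i}$, and let $U_i$ act by $\Psi_i$.

## 4. Bypass attachment maps

### 4.1. Two local pieces

Fix an admissible diagram $H$ for $(N,\Gamma)$. Consider one annulus $A=A_i$, and regard $\ell^\pm$ as intervals in $\partial\Sigma$. The two components of $A\setminus\Gamma$ give two strips in $\Sigma$ from $\ell^+$ to $\ell^-$, one disjoint from $\boldsymbol\alpha$ and one disjoint from $\boldsymbol\beta$. We take the $\alpha$-strips of different annuli to be disjoint, and likewise the $\beta$-strips.

Choose disjoint parallel subannuli of $A$, called *slots*. Each slot determines an arc in the $\alpha$-strip and an arc in the $\beta$-strip. Draw $\ell^+$ above $\ell^-$ with a gap between them. A slot can be filled with either of two pieces, each of which closes up its two arcs.

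```
         X                     S

  l+  --a---b--            --a---b--
         \ /                  \ /
          c                    d+
         / \                  / \
  l-  --b---a--              b   a
                              \ /     disjoint ribbons,
                               /      one over the other
                              / \
                             a   b
                              \ /
                               d-
                              / \
                           --b---a--
```
*Figure 1. The pieces $X$ and $S$. The letters a and b mark the new $\alpha$- and $\beta$-curves.*

The piece $X$ is the band of Theorem 2.1(2), with crossing $c$. We choose the horizontal direction so that its $\alpha$-curve runs from upper left to lower right. We number the slots $1,2,3,\dots,\infty$ from left to right.

To build $S$, take the part of one copy of $X$ from $\ell^+$ to just below the crossing, and call that crossing $d^+$. Take the part of another copy from just above the crossing to $\ell^-$, and call that crossing $d^-$. Join the loose ends of the $\alpha$-curve by a narrow ribbon, and those of the $\beta$-curve by a second, disjoint ribbon, keeping the surface oriented.

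In either piece, let $m^+(D)$ be the multiplicity of a domain $D$ in the quadrant facing $\ell^+$, and $m^-(D)$ its multiplicity in the quadrant facing $\ell^-$. All other parts of the piece touch the boundary. Thus (1) becomes
$$m^++m^-=[c\in\mathbf y]-[c\in\mathbf x]\quad\text{for }X,\qquad\quad m^\pm=[d^\pm\in\mathbf y]-[d^\pm\in\mathbf x]\quad\text{for }S.\tag{2}$$

Write $H\cup X$ for the diagram with a copy of $X$ in slot $\infty$ of every annulus, and with $w_i$ in the quadrant of $c_i$ facing $\ell_i^+$. It is a diagram for $(M,\gamma)$. We can join $w_i$ to the right side of its band in the complement of $\boldsymbol\alpha$, and to the left side in the complement of $\boldsymbol\beta$. So the trajectory through $w_i$ is the cocore of the $2$-handle, with its right end pushed into $R_-$ and its left end into $R_+$. Using the opposite quadrant exchanges the two ends.

We label the $\ell_i^\pm$ so that the result is the given tangle $T$. Then $C^-(H\cup X)=\mathrm{CF}^-(-M,T)$. For links, we cap the boundary with disks containing the $z_i$ and use the orientation convention of [LOSS]. Exchanging $\ell_i^+$ and $\ell_i^-$ reverses the $i$th component.

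### 4.2. Domains

**Lemma 4.1.** *Let $G$ be obtained from $H$ by filling finitely many slots. Fill one more slot with $X$ or $S$.*

1. *The resulting diagram is admissible.*
2. *For $p\in\{c,d^+,d^-\}$, the map $\mathbf x\mapsto\mathbf x\times p$ is the inclusion of a subcomplex. It is injective on $\mathrm{Spin}^c$ classes and preserves relative gradings.*
3. *A generator containing no crossing of the new piece can be regarded as a generator for either piece. The nonnegative domains starting at it correspond bijectively in the two diagrams, with the same $m^\pm$ and the same moduli spaces. There are three types:*

| $(m^+,m^-)$ | final generator, for $S$ | final generator, for $X$ |
|---|---|---|
| $(0,0)$ | contains neither $d^+$ nor $d^-$ | does not contain $c$ |
| $(1,0)$ | contains $d^+$ | contains $c$ |
| $(0,1)$ | contains $d^-$ | contains $c$ |

*Proof.* If $m^+=m^-=0$, a domain vanishes on the whole piece. If moreover it has no corners on the new curves, its boundary does not involve those curves, so it is a domain of $G$. By (2) this applies to nonnegative periodic domains. Part (1) follows by induction.

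By (2), a nonnegative domain starting at $\mathbf x\times p$ has $m^\pm=0$ and ends at some $\mathbf y\times p$. Its holomorphic curves consist of a trivial strip at $p$ and a curve for $G$. This gives the subcomplex.

For the gradings, consider any domain from $\mathbf x\times p$ to $\mathbf y\times p$. When $p=c$ we require $m^+=0$, since $m^+$ is the multiplicity at the new basepoint. Again (2) gives $m^\pm=0$. So these are exactly the domains from $\mathbf x$ to $\mathbf y$ in $G$, with the same indices. The $1$-cycle representing the difference of two $\mathrm{Spin}^c$ structures is also unchanged. This proves (2).

The table follows from (2) and $m^\pm\ge0$. In each row, the domain meets the piece only in the quadrants facing $\ell^\pm$, and at most one of these is covered. The two diagrams agree near its support, so the moduli spaces agree. ∎

### 4.3. The two bypass maps

The piece $S$ is the bypass diagram of [HKM1, SV]. Its useful feature is that it is the same for both signs.

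**Proposition 4.2.** *Let $G$ be obtained from $H$ by putting copies of $S$ in $n_i$ slots of each $A_i$. Then $G$ is a diagram for $(N,\Gamma_n)$. If one more slot of $A_i$ is filled with $S$, then $\mathbf x\mapsto\mathbf x\times d^\pm$ induces $\phi_{\pm,i}$.*

*Proof.* Attach a bypass along $\delta^-$ in an empty slot. By Theorem 2.1, this adds two bands to the diagram, and together they form a letter Y. The stem is attached to $\ell^-$ and contains the distinguished crossing $p$. The two prongs are attached to $\ell^+$. One prong carries the new $\alpha$-curve and the other carries the new $\beta$-curve.

The $1$-handle has two dividing arcs, and the $2$-handle crosses one of them. For one choice, the curves pass from $p$ into the prongs without meeting again. For the other, they cross once more at a point $p'$, cutting off an empty bigon from $p'$ to $p$, and the other three quadrants at $p'$ touch the boundary. In the second case (1) gives
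$$\partial(\mathbf x\times p')=\mathbf x\times p+(\partial\mathbf x)\times p',$$
so the gluing map is always zero. The choice that defines a bypass is a local rule, and bypass maps are not always zero. Hence a bypass corresponds to the first choice.

The prongs can meet $\ell^+$ in either order. If they do not pass over one another, the notch between them closes up to a new suture. This is not the effect of $\delta^-$, so they do pass over one another. We may choose the arcs in $\Sigma$ to cross once next to $\ell^+$, restoring their standard order. The resulting diagram is $G\cup S$, where $p=d^-$ and the extra crossing is $d^+$. Thus the bypass map is induced by $\mathbf x\mapsto\mathbf x\times d^-$.

The piece $S$ is symmetric under rotation by $\pi$. So the bypass along $\delta^+$ gives the same diagram, with the map $\mathbf x\mapsto\mathbf x\times d^+$.

We must check that the two constructions identify $H_*C(G\cup S)$ with $\mathrm{SFH}(-N,-\Gamma_{n+e_i})$ in the same way. The sutured manifold of $G\cup S$ is that of $G$ with a copy of $A'\times[0,1]$ attached along the slot $A'$. The two identifications differ by a diffeomorphism of $A'\times[0,1]$ that fixes $A'\times\{0\}\cup\partial A'\times[0,1]$ and preserves the two arcs of suture in $A'\times\{1\}$.

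On $A'\times\{1\}$ this diffeomorphism is homotopic to the identity relative to the boundary, and hence isotopic to it preserving the arcs. A diffeomorphism of a solid torus that fixes the boundary is isotopic to the identity relative to the boundary. So the identifications agree by [JTZ]. Finally, distinct slots are disjoint, so the order in which they are filled does not matter. ∎

## 5. Limit invariants and link Floer homology

For $n\in\mathbb N^l$, let $H_n$ be $H$ with copies of $S$ in slots $1,\dots,n_i$ of each $A_i$. For $\epsilon\in\{0,1\}^l$, let $H_n^\epsilon$ have a further copy of $S$ in slot $\infty$ of each $A_i$ with $\epsilon_i=1$. Denote the crossings of that copy by $d_i^\pm$. Put $\mathbf 1=(1,\dots,1)$.

### 5.1. The finite model

Define $s_i^\pm:C(H_n^\epsilon)\to C(H_n^{\epsilon+e_i})$ by $s_i^\pm(\mathbf x)=\mathbf x\times d_i^\pm$ when $\epsilon_i=0$, and let $s_i^\pm=0$ when $\epsilon_i=1$. These chain maps commute. Set
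$$\mathcal K_n=\Big(\bigoplus_\epsilon C(H_n^\epsilon)\otimes\mathcal R,\ \ \partial+\sum_i(s_i^++U_is_i^-)\Big).$$

For a generator $\mathbf x$ of $H_n^{\mathbf 1}$, let $\overline{\mathbf x}$ be the generator of $H_n\cup X$ obtained by replacing each $d_i^\pm$ by $c_i$. Define an $\mathcal R$-linear map $\pi:\mathcal K_n\to C^-(H_n\cup X)$ by
$$\pi(\mathbf x)=\prod_iU_i^{[d_i^+\in\mathbf x]}\cdot\overline{\mathbf x}$$
on the summand $\epsilon=\mathbf 1$, and by zero on the other summands.

**Proposition 5.1.** *The map $\pi$ is a chain homotopy equivalence over $\mathcal R$.*

*Proof.* Apply Lemma 4.1 to one annulus at a time. The nonnegative domains $D$ starting at $\mathbf x$ correspond to the nonnegative domains $\overline D$ starting at $\overline{\mathbf x}$, with the same moduli spaces. If $D$ ends at $\mathbf y$, then $\overline D$ ends at $\overline{\mathbf y}$, and (2) gives
$$n_{w_i}(\overline D)=m_i^+(D)=[d_i^+\in\mathbf y]-[d_i^+\in\mathbf x].$$
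Hence $\pi\partial=\partial\pi$ on the summand $\epsilon=\mathbf 1$. Also $\pi s_i^+=U_i\pi s_i^-$. So $\pi$ is a chain map.

Let $\mathcal K_n^k$ be the sum of the terms with $|\epsilon|=k$, and consider the sequence of complexes
$$0\to\mathcal K_n^0\to\cdots\to\mathcal K_n^l\xrightarrow{\ \pi\ }C^-(H_n\cup X)\to0,\tag{3}$$
whose other maps are $\sum_i(s_i^++U_is_i^-)$. As a sequence of modules, it splits according to the coordinates of a generator that lie outside the pieces in the slots $\infty$.

Fix those coordinates. For each $i$, they occupy both of the two curves of slot $\infty$, or neither. In the first case the $i$th annulus contributes a single copy of $\mathcal R$. In the second it contributes the split exact sequence
$$0\to\mathcal R\to\mathcal Rd_i^+\oplus\mathcal Rd_i^-\to\mathcal Rc_i\to0,\qquad 1\mapsto d_i^++U_id_i^-,\quad d_i^+\mapsto U_ic_i,\quad d_i^-\mapsto c_i .$$
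The corresponding summand of (3) is the tensor product of these resolutions, followed by its augmentation. So (3) is exact, and $\pi$ is a quasi-isomorphism.

The cone of $\pi$ is free and acyclic. Its module of cycles is its own syzygy, and is therefore projective because $\mathcal R$ has finite global dimension. Hence the cone is contractible. ∎

Propositions 4.2 and 5.1, with $n=0$, prove Theorem 1.2 and its extension to tangles.

### 5.2. Adding a bypass

Fill slot $n_i+1$ of $A_i$ with $S$, and send $\mathbf x$ to $\mathbf x\times d^-$. This defines chain maps
$$j_i:\mathcal K_n\to\mathcal K_{n+e_i},\qquad j_i:C^-(H_n\cup X)\to C^-(H_{n+e_i}\cup X).$$
They commute with each other and with $\pi$.

**Proposition 5.2.** *The maps $j_i$ are quasi-isomorphisms.*

*Proof.* By Proposition 5.1 it suffices to treat the second map. It is injective, so we show that its quotient complex is acyclic.

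The quotient is generated by the generators not containing the new $d^-$, and it counts domains with $m^-=0$ in the new piece. By Lemma 4.1 it is the complex $C^-(G)$ of the following diagram $G$. Start with $H_n\cup X$, put a copy $X'$ of $X$ in slot $n_i+1$, and remove a small disk from the quadrant of $X'$ facing $\ell_i^-$. This diagram is admissible.

The band $X'$ lies immediately to the left of the band $X$ in slot $\infty$ of $A_i$. Write $\alpha',\beta'$ and $\alpha,\beta$ for their curves. The right side of $X'$, the left side of $X$, and two segments of $\ell_i^\pm$ together form a boundary circle $o$.

Let $P$ be the union of three sets:

- the part of the $\alpha$-strip between $\alpha'$ and $\alpha$;
- the part of $X'$ to the right of $\alpha'$;
- the part of $X$ to the left of $\alpha$.

Then $P$ is a pair of pants with boundary $\alpha'\cup\alpha\cup o$, and it contains no other $\alpha$-curve. Of the four quadrants facing $\ell_i^\pm$, it contains the upper one of $X'$ and the lower one of $X$. The removed disk is in the lower quadrant of $X'$, and $w_i$ is in the upper quadrant of $X$. So $P$ contains neither of them, and it contains no other basepoint.

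We may therefore slide $\alpha'$ over $\alpha$ across $P$. This replaces $\alpha'$ by a curve $\alpha_o$ parallel to $o$ and disjoint from every $\beta$-curve. The new diagram has no generators.

It remains to check that the new diagram is admissible. Once $\alpha'$ is gone, the region just outside $\alpha_o$ touches the removed disk. Every domain therefore vanishes on both sides of $\alpha_o$, on both sides of $\beta'$ within $X'$, and on both side quadrants of $c_i$. By (1), a nonnegative periodic domain also vanishes on the other two quadrants of $c_i$. Its boundary thus involves none of $\alpha_o,\beta',\alpha,\beta$. It is a periodic domain of the diagram with these two slots empty, and so it is zero by Lemma 4.1.

Handleslide invariance now gives $C^-(G)\simeq0$. ∎

### 5.3. Proof of Theorems 1.1 and 1.3

Let $\mathcal K_\infty=\varinjlim_n\mathcal K_n$, taken along the $j_i$. Homology commutes with direct limits. Propositions 5.1 and 5.2 therefore give $\mathcal R$-linear isomorphisms
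$$H_*(\mathcal K_\infty)\cong\varinjlim_nH_*C^-(H_n\cup X)\cong H_*C^-(H\cup X).\tag{4}$$

We compute the left side in a second way, using the finite filtration by $|\epsilon|$. By Proposition 4.2,
$$\varinjlim_nH_*C(H_n^\epsilon)=\varinjlim_n\mathrm{SFH}(-N,-\Gamma_{n+\epsilon})=\Lambda$$
for every $\epsilon$. Under these identifications, $s_i^-$ induces the identity and $s_i^+$ induces $\Psi_i$. So the first page of the spectral sequence is the Koszul complex of the commuting operators $U_i+\Psi_i$ on $\Lambda[U_1,\dots,U_l]$.

The operator $U_1+\Psi_1$ is injective, as one sees from the leading coefficient in $U_1$. Its cokernel is $\Lambda[U_2,\dots,U_l]$, on which $U_1$ acts by $\Psi_1$. Repeating this argument shows that the operators form a regular sequence. The second page is therefore concentrated at $\epsilon=\mathbf 1$, where it equals
$$\Lambda[U_1,\dots,U_l]\big/(U_1+\Psi_1,\dots,U_l+\Psi_l)\cong\Lambda .$$
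The spectral sequence collapses. Thus the inclusion of the subcomplex $\epsilon=\mathbf 1$ induces an isomorphism $\Lambda\to H_*(\mathcal K_\infty)$ that carries $\Psi_i$ to $U_i$. Composing with (4) gives the $\mathcal R$-linear isomorphism $I_-$.

This map has a direct description. A cycle in $C(H_n)$ and its image under $s_1^-\cdots s_l^-$ represent the same element of $\Lambda$. So on $\mathrm{SFH}(-N,-\Gamma_n)$, the map $I_-$ is induced by
$$\mathbf x\mapsto\mathbf x\times c_1\times\cdots\times c_l,\tag{5}$$
followed by the inverses of the isomorphisms $(j_i)_*$.

By Lemma 4.1(2), the maps defining the directed system, the map (5) and the maps $j_i$ are all injective on $\mathrm{Spin}^c$ classes and preserve relative gradings. Hence $\Lambda$ inherits a $\mathrm{Spin}^c$ splitting and relative Maslov gradings, and $I_-$ respects both. This proves Theorem 1.3. Theorem 1.1 is the case $N=Y(L)$. ∎

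*Proof of Corollary 1.4.* Consider the system of groups $\mathrm{SFH}(-Y(L),-\Gamma_{a+b})$, indexed by $a,b\in\mathbb N^l$, where $\phi_{-,i}$ increases $a_i$ and $\phi_{+,i}$ increases $b_i$. For $i\notin J$, restrict $b_i$ to be at most the number of plus signs in the $i$th sequence. The given system is cofinal in this one. The limit over $a$ is $\Lambda$, and the subsequent limit over $b$ inverts $\Psi_j$ for $j\in J$. Now apply Theorem 1.1. ∎

## 6. Equivalence of Legendrian invariants

We first recall the open book class. Put $L$ in the $1$-skeleton of a contact cell decomposition. This gives an open book $(F,h)$ whose page is obtained from annuli containing the components $L_i$ by attaching $1$-handles. Take the cocores of these handles, together with one spanning arc $a_i$ of each annulus. These arcs cut $F$ into $l$ disks.

Form the usual diagram on $F_{1/2}\cup-F_0$ from these arcs, their pushoffs and the monodromy. Place $z_i$ in the $i$th disk. Place $w_i$ in one of the two thin strips between $a_i$ and its pushoff, as dictated by the orientation of $L_i$. The intersection points on $F_{1/2}$ form a cycle, whose class is $\mathscr L(L)$.

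*Proof of Theorem 1.5.* We use the comparison of diagrams due to Stipsicz and Vértesi [SV, §4]. Let $\nu$ be a thin neighborhood of $L$ in $F$. Removing $\nu$ from the pages in one half of the open book removes a standard neighborhood of $L$. So $(F,F\setminus\nu,h|_{F\setminus\nu})$ is a partial open book for the exterior, and the cocores form a basis for it. Let $H$ be the associated diagram, made admissible by isotopies in $F_0$. Its distinguished generator $\mathbf x$ represents $\mathrm{EH}(L)$.

Arrange that $a_i$ meets its pushoff at a point $c_i\in\nu$. Restore the band in $\nu$ that surrounds $a_i\cap\nu$, together with the two curves that run through it. This band is a copy of $X$: its side quadrants are the outgoing ones, and its other two quadrants are the thin strips. The corresponding curve on $\partial Y(L)$ bounds a disk in the removed solid torus, so it is the meridian. The rest of the $i$th component of $\nu$ is a disk, in which we may put $z_i$.

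Thus the open book diagram for $L$ is $H\cup X$, and its distinguished generator is $\mathbf x\times c_1\times\cdots\times c_l$. By (5) with $n=0$, we get $I_-(\underrightarrow{\mathrm{EH}}(L))=\mathscr L(L)$. ∎

**Remark 6.1.** We can now confirm that $\delta^+$ gives the positive stabilization. This is a local convention, so one example decides it. For the standard Legendrian unknot, $\mathscr L$ generates $\mathrm{HFK}^-\cong\mathbb F[U]$. Stabilizing by $\delta^+$ multiplies the limit class by $U$, so by Theorem 1.5 the new LOSS invariant is not a generator. Negative stabilization preserves $\mathscr L$ [LOSS]. Hence $\delta^+$ is the positive stabilization.

## 7. Comparing the sutured and LOSS invariants

*Proof of Theorem 1.6.* Here $l=1$. Let $B\cong C(H)$ be spanned by the generators of $H\cup X$ that contain $c$, and let $E$ be spanned by the remaining generators. By Lemma 4.1,
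$$C=C^-(H\cup X)=B[U]\oplus E[U],\qquad\partial e=\partial_Ee+f(e)+Ug(e)\quad(e\in E),$$
where $f,g:E\to B$ count the domains of types $(0,1)$ and $(1,0)$ respectively.

Moving $w$ to the opposite quadrant gives the complex for $-K$:
$$C'=B[V]\oplus E[V],\qquad\partial e=\partial_Ee+Vf(e)+g(e).$$
The assignments $V\mapsto U^{-1}$, $b\mapsto b$ for $b\in B$, and $e\mapsto U^{-1}e$ embed $C'$ as the subcomplex
$$B[U^{-1}]\oplus U^{-1}E[U^{-1}]\ \subset\ U^{-1}C=C\otimes_{\mathbb F[U]}\mathbb F[U,U^{-1}].$$
Then $C\cap C'=B$ and $C+C'=U^{-1}C$. So there is a short exact sequence
$$0\to B\to C\oplus C'\to U^{-1}C\to0,\tag{6}$$
and the triangle is its long exact sequence. Both components of the first map are $\mathbf x\mapsto\mathbf x\times c$. The description of $\kappa$ follows from (5) and Theorem 1.5. ∎

*Proof of Corollary 1.7.* Give each generator of $H\cup X$ its $\mathrm{Spin}^c$ structure and Maslov grading as a generator of $\widehat{\mathrm{CF}}(-Y)$, with basepoint $z$. Give $U$ degree zero. The maps in (6) preserve this data, and $\mathrm{EH}(K)$ lies in $\mathrm{Spin}^c$ structure $\mathfrak s_\xi$ and degree $d$.

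Since $Y$ is a rational homology sphere, two generators in the same $\mathrm{Spin}^c$ structure are joined by a unique domain. Rescaling the generators by powers of $U$ therefore removes all the weights from the differential of $U^{-1}C$. So
$$H_*(U^{-1}C)\cong\widehat{\mathrm{HF}}(-Y)\otimes\mathbb F[U,U^{-1}].$$
The connecting map lowers degree by one. Hence the kernel of $\kappa$ in $\mathrm{Spin}^c$ structure $\mathfrak s_\xi$ and degree $d$ is a quotient of $\widehat{\mathrm{HF}}_{d+1}(-Y,\mathfrak s_\xi)\otimes\mathbb F[U,U^{-1}]$, which is zero by hypothesis.

For $S^3$ the hypothesis fails only when $d=-1$. With the normalization $d_3(\xi_{\mathrm{std}})=0$, we have $d=-d_3(\xi)$ [OSt]. By Eliashberg's classification [El], exactly one contact structure on $S^3$ has $d_3=1$. The non-loose unknot of [EVZ, §13.1] has $\mathrm{EH}\ne0$, while both of its LOSS invariants vanish. It must therefore lie in this contact structure, and the conclusion fails there. ∎

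## 8. The full complex

*Proof of Proposition 1.8.* Take a pointed diagram for $Y$ and a diagram for $Q_0$. Form their connected sum at the basepoint of the first and at a point next to the boundary of the second. Every domain vanishes on the neck, so the complex is the tensor product of $\widehat{\mathrm{CF}}(-Y)$ with the complex of $-Q_0$.

Each handle is attached along the boundary, so $M_k=Y\#Q_k$. At every stage, choose the bands and arcs of Theorem 2.1 in the diagram for $Q_k$, avoiding a short path from the neck to the boundary. The tensor product decomposition persists, and each gluing map is the identity on the first factor. Therefore
$$\varinjlim\mathrm{SFH}(-M_k)\cong\widehat{\mathrm{HF}}(-Y)\otimes\varinjlim\mathrm{SFH}(-Q_k),$$
compatibly with the relative $\mathbb Z/2$-gradings. Since $H_1(Y)=0$, every sum of $\mathrm{Spin}^c$ summands has the form $\widehat{\mathrm{HF}}(-Y)\otimes W$.

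The group $\widehat{\mathrm{HF}}(-Y)$ has Euler characteristic $\pm1$ and dimension greater than one, so it is nonzero in both parities. Thus $\widehat{\mathrm{HF}}(-Y)\otimes W$ is either finite-dimensional, or infinite-dimensional in both parities. But $\mathrm{HF}^-(-Y)$ is the sum of a tower $\mathbb F[U]$, supported in one parity, and a finite-dimensional space. It is infinite-dimensional in exactly one parity. ∎

## References

Numbered items in [EVZ], [GZ], [JZ] and [SV] refer to the arXiv versions.

[AE] A. Alishahi and E. Eftekhary, *A refinement of sutured Floer homology*, J. Symplectic Geom. 13 (2015).

[Ca] A. Cavallo, *An invariant of Legendrian and transverse links from open book decompositions of contact 3-manifolds*, arXiv:1711.09508.

[El] Y. Eliashberg, *Classification of overtwisted contact structures on 3-manifolds*, Invent. Math. 98 (1989); *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992).

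[EVZ] J. Etnyre, D. S. Vela-Vick and R. Zarev, *Sutured Floer homology and invariants of Legendrian and transverse knots*, Geom. Topol. 21 (2017), 1469–1582; arXiv:1408.5858.

[GL] S. Ghosh and Z. Li, *Decomposing sutured monopole and instanton Floer homologies*, arXiv:1910.10842.

[GZ] S. Ghosh and I. Zemke, *Connected sums and directed systems in knot Floer homologies*, arXiv:2303.06491.

[Go] M. Golla, *Comparing invariants of Legendrian knots*, Quantum Topol. 6 (2015), 365–402.

[HL] M. Hedden and A. S. Levine, *A surgery formula for knot Floer homology*, Quantum Topol. 15 (2024).

[Ho] K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000).

[HKM1] K. Honda, W. Kazez and G. Matić, *The contact invariant in sutured Floer homology*, Invent. Math. 176 (2009).

[HKM2] K. Honda, W. Kazez and G. Matić, *Contact structures, sutured Floer homology and TQFT*, arXiv:0807.2431.

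[Ju] A. Juhász, *Holomorphic discs and sutured manifolds*, Algebr. Geom. Topol. 6 (2006).

[JTZ] A. Juhász, D. Thurston and I. Zemke, *Naturality and mapping class groups in Heegaard Floer homology*, Mem. Amer. Math. Soc. 273 (2021).

[JZ] A. Juhász and I. Zemke, *Contact handles, duality, and sutured Floer homology*, Geom. Topol. 24 (2020); arXiv:1803.04401.

[LY] Z. Li and F. Ye, *Instanton Floer homology, sutures, and Heegaard diagrams*, J. Topol. 15 (2022).

[Li] R. Lipshitz, *A cylindrical reformulation of Heegaard Floer homology*, Geom. Topol. 10 (2006).

[LOSS] P. Lisca, P. Ozsváth, A. Stipsicz and Z. Szabó, *Heegaard Floer invariants of Legendrian knots in contact three-manifolds*, J. Eur. Math. Soc. 11 (2009).

[OS] P. Ozsváth and Z. Szabó, *Holomorphic disks, link invariants and the multi-variable Alexander polynomial*, Algebr. Geom. Topol. 8 (2008).

[OSt] P. Ozsváth and A. Stipsicz, *Contact surgeries and the transverse invariant in knot Floer homology*, J. Inst. Math. Jussieu 9 (2010).

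[SV] A. Stipsicz and V. Vértesi, *On invariants for Legendrian knots*, Pacific J. Math. 239 (2009); arXiv:0806.1436.

[Tr] J. Tripp, *Contact structures on open 3-manifolds*, arXiv:math/0408049.
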